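\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathsf{A}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Index}{\mathsf{Index}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\Ind}{\mathsf{Ind}^{a}}
\newcommand{\Pro}{\mathsf{Pro}^{a}}
\newcommand{\elTate}{\mathsf{Tate}^{el}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\disc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Idx}{Idx}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
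\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title{Enveloping Lattices and the $A_\infty$-Structure of the Index Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an elementary Tate object in an idempotent complete exact category $\C$. Braunling, Groechenig and Wolfson used systems of lattices in $V$ to build a map of Segal spaces $B_\bullet\Aut(V)\to K_{S_\bullet(\C)}$, and proved that it encodes the $A_\infty$-structure of the index map. We give a short proof of their theorem. It rests on the observation that, once an enveloping lattice is part of the data, arbitrary tuples and nested tuples have the same $K$-theory. A single commutative diagram then both defines the map on tuples of lattices and compares it with the index map.
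\end{abstract}

\maketitle

\section{Introduction}
Fix a non-archimedean local field $F$ with residue field $k$, and a finite dimensional $F$-vector space $V$. An automorphism $g$ of $V$ moves a lattice $L$ to a lattice $gL$. If $N$ is a lattice containing both, the difference $[N/gL]-[N/L]$ measures the displacement. In \cite{BGW:index}, Braunling, Groechenig and Wolfson refined this invariant to an \emph{index map} $B\GL(V)\to BK_k$, where $\GL(V)$ is regarded as a discrete group. Its loop map carries homotopies
\begin{equation}\label{htpy}
    \Index(g_1)+\Index(g_2)\simeq\Index(g_2g_1),
\end{equation}
together with all their higher coherences.

In the sequel \cite{BGW}, the same authors described these homotopies in terms of lattices. They allow $V$ to be any elementary Tate object in an idempotent complete exact category $\C$, and they construct simplicial maps
\begin{equation}\label{segalmap}
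    N_\bullet\elTate(\C)^\times\xrightarrow{\ \Lc\ }\Gr_\bullet(\C)^\times\xrightarrow{\ \theta\ }K_{S_\bullet(\C)}.
\end{equation}
Here $\Gr_n(\C)^\times$ is the groupoid of elementary Tate objects equipped with $n+1$ arbitrary lattices. The map $\Lc$ transports chosen lattices along a string of isomorphisms, and $\theta$ records the relative position of a tuple of lattices. Their main result is the following.

\begin{theorem}[{\cite[Theorem 3.31]{BGW}}]\label{thm:main}
Let $\C$ be an idempotent complete exact category. The geometric realization of \eqref{segalmap} is homotopic to the index map $\elTate(\C)^\times\to BK_{\C}$. For every elementary Tate object $V$, the map \eqref{segalmap} restricts to a map of reduced Segal spaces
\[
    B_\bullet\Aut(V)\to K_{S_\bullet(\C)},
\]
and the $A_\infty$-map $\Aut(V)\to K_{\C}$ which it encodes is equivalent to the loop map of $\Index\colon B\Aut(V)\to BK_{\C}$.
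\end{theorem}

It is formal that \emph{some} map of Segal spaces realizes to the index map. The content of the theorem is that the one built from lattices does. The proof in \cite{BGW} develops a Waldhausen construction for posets with basepoints and maximal trees, proves a rigidity statement by localizing the category of based posets, and extends the construction to infinite posets. The comparison with the index map then uses Schlichting's theory of quotients of exact categories, and the Joyal--Tierney equivalences between quasi-categories and complete Segal spaces.

Our proof starts from the following fact (Corollary \ref{cor:order}). Consider the exact category of tuples $L_0,\dots,L_n$ of sub-objects of a Pro-object $N$, with quotients in $\C$. Its sub-category of \emph{nested} tuples has the same $K$-theory. On nested tuples there is an evident exact functor to $S_n(\C)$, and it is the one used to define the index map. Since the enveloping lattices $N$ of a given tuple form a directed poset, the choice of $N$ does not matter. This defines $\theta$, and its compatibility with the index map can be read off from the defining diagram \eqref{main}. The required property of $\Lc$ follows from a straight line homotopy.

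This argument occupies Subsections \ref{sub:diagrams}--\ref{sub:compare}. From $K$-theory it uses only Waldhausen's Additivity Theorem and the delooping which follows from it. In Subsection \ref{sub:original} we check that our $\theta$ is the map of \cite{BGW}. No result of \cite{BGW} is assumed. Two formulas there need a small adjustment to be compatible with the face map $d_0$; see Remarks \ref{rmk:L} and \ref{rmk:d0}.

\medskip
\paragraph{\bf Earlier Work}
The factorization \eqref{segalmap}, the diagram categories of Definition \ref{def:diagrams} and the formula of Example \ref{ex:formula} are due to \cite{BGW}. Lemma \ref{lemma:K} is a form of \cite[Lemma 3.11]{BGW}. We replace the induction on trees used there by one exact sequence, adapted from the standard resolutions of diagrams over a finite poset (cf.\ \cite{Mitchell}). Comparing lattices inside a larger one is classical. It underlies Kapranov's dimension and determinant theories \cite{Kapranov}, and also the combinatorial model of the index map in \cite{BGW:index}, where enveloping lattices are chosen inductively. Our bisimplicial objects are variants of Illusie's total d\'ecalage \cite{Illusie}, and the homotopy in Lemma \ref{lemma:section} is the usual one between its two augmentations. For other approaches to the index map itself, see Saito \cite{Saito} and Heleodoro \cite{Heleodoro}.

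\section{Preliminaries}
We regard groupoids as spaces, and we invert levelwise equivalences of simplicial or bisimplicial spaces in the corresponding $\infty$-category of diagrams. Exact categories are small, and the size of Ind- and Pro-objects is bounded by a fixed infinite cardinal. We write $\A^\times$ for the groupoid of isomorphisms of a category $\A$.

\medskip
\paragraph{\bf Exact Categories and Tate Objects}
We use the five lemma, the Noether isomorphism and the $3\times3$-lemma in exact categories \cite[3.2, 3.5, 3.6]{Buehler}. We also use that a map $(f,g)\colon A\to B\oplus B'$ is an admissible monic as soon as $f$ is one. Indeed, it is the graph of $g$ followed by $f\oplus 1$.

An exact category $\C$ is an extension-closed full sub-category of the exact category $\Pro(\C)$ of admissible Pro-objects. The latter, and the category $\Ind(\C)$ of admissible Ind-objects, are fully exact sub-categories of the category $\elTate(\C)$ of elementary Tate objects; see \cite{BGW:Tate}. We abbreviate $\Tc:=\elTate(\C)^\times$. A \emph{lattice} in $V\in\Tc$ is an admissible sub-object which lies in $\Pro(\C)$ and has quotient in $\Ind(\C)$. Ordered by admissible inclusion, the lattices form the \emph{Sato Grassmannian} $\Gr(V)$. We need only the following facts about it, which already enter the definition of the index map.

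\begin{theorem}[{\cite[Proposition 6.6, Theorem 6.7]{BGW:Tate}}]\label{thm:directed}
Let $\C$ be idempotent complete and let $V\in\Tc$. The poset $\Gr(V)$ is non-empty and directed, and $L'/L$ lies in $\C$ whenever $L\le L'$.
\end{theorem}

\paragraph{\bf Algebraic $K$-Theory}
For an exact category $\A$, let $S_n(\A)$ be the exact category of flags $X_1\into\cdots\into X_n$ with chosen subquotients. Put $BK_{\A}=|S_\bullet(\A)^\times|$ and $K_{\A}=\Omega BK_{\A}$. The space $BK_{\A}$ is a connected $H$-space under direct sum, and there is a natural map $\eta\colon\A^\times\to K_{\A}$.

\begin{theorem}[{Waldhausen \cite[1.3.2, 1.4.2, 1.5.3]{Waldhausen}}]\label{thm:wald}\mbox{}
\begin{enumerate}
\item[(a)] (Additivity) If $f'\into f\onto f''$ is an exact sequence of exact functors, then $K(f)\simeq K(f')+K(f'')$. In particular, the successive quotients give an equivalence $K_{S_n(\A)}\simeq K_{\A}^{\times n}$.
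\item[(b)] The map $|\eta|\colon BK_{\A}=|S_\bullet(\A)^\times|\to|K_{S_\bullet(\A)}|$ is an equivalence.
\end{enumerate}
\end{theorem}

Waldhausen states (b) with target $\Omega|S_\bullet S_\bullet(\A)^\times|$. The two forms agree because $\Omega$ commutes with the realization of levelwise connected simplicial pointed spaces \cite[Theorem 12.3]{May}. We always identify $|K_{S_\bullet(\C)}|$ with $BK_{\C}$ by means of (b).

\medskip
\paragraph{\bf Segal Objects}
A simplicial space $Y_\bullet$ is a \emph{reduced Segal space} if the consecutive edges give an equivalence $Y_n\to Y_1^{\times n}$ for all $n\ge0$. This is an $A_\infty$-structure on $Y_1$, called \emph{group-like} if the monoid $\pi_0Y_1$ is a group. The nerve $B_\bullet G$ of a group is a group-like reduced Segal space, and so is $K_{S_\bullet(\C)}$, by Additivity.

\begin{theorem}[{\cite[Proposition 1.5]{Segal}, \cite[Lemma 7.2.2.11]{Lurie}}]\label{thm:segal}
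Geometric realization is an equivalence from the $\infty$-category of group-like reduced Segal spaces to that of pointed connected spaces. Its inverse sends $Z$ to $\Omega Z$ with its $A_\infty$-structure.
\end{theorem}

\paragraph{\bf The Index Map}
Let $\C$ be idempotent complete. Denote by $\Gr_n(\C)^\times$ the groupoid of tuples $(V;L_0,\dots,L_n)$ with $V\in\Tc$ and $L_i\in\Gr(V)$. A morphism is an isomorphism $V\to V'$ which carries each $L_i$ onto $L'_i$. Let $\Gr_n^\le(\C)^\times$ be the full sub-groupoid where $L_0\le\cdots\le L_n$. Omitting and repeating lattices makes both into simplicial groupoids, and we have simplicial maps
\[
    \Tc\xleftarrow{\ p\ }\Gr_\bullet(\C)^\times\xleftarrow{\ j\ }\Gr^\le_\bullet(\C)^\times\xrightarrow{\ \ind\ }S_\bullet(\C)^\times .
\]
Here $\Tc$ is constant, $p$ forgets the lattices, $j$ is the inclusion, and $\ind$ sends a nested tuple to the flag $L_1/L_0\into\cdots\into L_n/L_0$. The map $|pj|$ is an equivalence (\cite[Proposition 3.3]{BGW:index}, or Lemma \ref{lemma:envelope} below), and the \emph{index map} is
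\begin{equation}\label{index}
    \Index:=|\ind|\circ|pj|^{-1}\colon\Tc\to BK_{\C}.
\end{equation}
We fix a representative of each lattice and a cokernel of each admissible monic, taking a fixed zero object for the identities. Then $\ind$, and the similar functors below, commute strictly with the simplicial operators.

\section{The $A_\infty$-Structure of the Index Map}

\subsection{The $K$-Theory of Admissible Diagrams}\label{sub:diagrams}
Let $\C$ be an extension-closed full additive sub-category of an exact category $\D$.

\begin{definition}\label{def:diagrams}
For a finite poset $I$, let $\Fun_{\C}(I,\D)$ be the category of functors $X\colon I\to\D$ such that, for all $y\le z$, the map $X(y)\to X(z)$ is an admissible monic with cokernel in $\C$. We write $K(I):=K_{\Fun_{\C}(I,\D)}$.
\end{definition}

By the five lemma and the $3\times3$-lemma, $\Fun_{\C}(I,\D)$ is an exact category with the pointwise exact sequences, and the functors $X\mapsto X(z)/X(y)$ are exact. Restriction of diagrams makes $K(I)$ a contravariant functor of $I$.

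\begin{lemma}\label{lemma:K}
Let $I$ be a finite poset with a final element $t$, and put $Q_x(X)=X(t)/X(x)$. The exact functor
\[
    q\colon\Fun_{\C}(I,\D)\to\D\times\C^{I\setminus\{t\}},\qquad X\mapsto\big(X(t),(Q_x(X))_{x\ne t}\big),
\]
induces an equivalence of $K$-theory spaces.
\end{lemma}

\begin{proof}
In all sums, $x$ ranges over $I\setminus\{t\}$. Define an exact functor $s$ in the opposite direction by
\[
    s\big(N,(A_x)\big)(y)=N\oplus\bigoplus_{x\not\ge y}A_x,
\]
with inclusions of summands as transition maps. It suffices to show that $qs$ and $sq$ are invertible on $K$-groups. The functor $qs$ sends $(N,(A_x))$ to $(N\oplus\bigoplus_xA_x,(\bigoplus_{x\ge y}A_x)_{y\neq t})$. It therefore acts by a unitriangular matrix, which is invertible.

For $sq$, write $Q_x=Q_x(X)$. The inclusion into $X(t)$ and the projections $X(t)\onto Q_x$ give maps
\[
    X(y)\to sqX(y)=X(t)\oplus\bigoplus_{x\not\ge y}Q_x .
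\]
They are natural in $y$, because $X(y)\to Q_x$ vanishes for $x\ge y$. They are admissible monics, because their first components are. Let $TX\colon I\to\D$ be the cokernel. For $y<z$, the induced map of quotients is
\begin{equation}\label{quot}
    X(z)/X(y)\to sqX(z)/sqX(y)=\bigoplus_{x\ge y,\ x\not\ge z}Q_x .
\end{equation}
Its component $X(z)/X(y)\to Q_y$ is an admissible monic in $\C$ by the Noether isomorphism, so \eqref{quot} is one too. By the $3\times3$-lemma, $TX(y)\to TX(z)$ is an admissible monic with the same cokernel as \eqref{quot}. Thus $T$ is an endofunctor of $\Fun_{\C}(I,\D)$, and it is exact, again by the $3\times3$-lemma. Additivity for $\id\into sq\onto T$ gives $(sq)_*=1+T_*$ on $K$-groups.

Finally, the definition of $T$ and the case $z=t$ of \eqref{quot} show that
\[
    TX(t)\cong\bigoplus_xQ_x(X),\qquad Q_y(TX)\cong\bigoplus_{x>y}Q_x(X).
\]
By the second formula, all $Q_y(T^kX)$ vanish for $k=|I|$. By the first, $T^{k+1}X$ then vanishes at $t$, and hence everywhere. So $T_*$ is nilpotent, and $1+T_*$ is invertible.
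\end{proof}

\begin{corollary}\label{cor:order}
Let $I\to J$ be an order-preserving bijection between finite posets with final elements. Then the restriction $K(J)\to K(I)$ is an equivalence.
\end{corollary}

\begin{proof}
The bijection preserves the final element, so restriction commutes with the functors $q$.
\end{proof}

\subsection{The Map of Segal Spaces}\label{sub:map}
From now on, $\C$ is idempotent complete and $\D=\Pro(\C)$. Let $\disc{n}$ be the set $\{0,\dots,n\}$ with the discrete order. The identity map $\disc{n}\to[n]$ is order-preserving and natural in $[n]\in\Delta$. The \emph{join} $I\star J$ of two posets is their disjoint union, with every element of $I$ placed below every element of $J$.

\begin{definition}
For a finite poset $I$, let $\Gc(I)$ be the groupoid of pairs $(V,X)$, where $V\in\Tc$ and $X\colon I\to\Gr(V)$ is order-preserving. A morphism $(V,X)\to(V',X')$ is an isomorphism $g\colon V\to V'$ with $gX=X'$. Forgetting $V$ gives a map
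\[
    \tau\colon\Gc(I)\to\Fun_{\C}(I,\D)^\times\xrightarrow{\ \eta\ }K(I),
\]
which is natural in $I$.
\end{definition}

Thus $\Gc(\emptyset)=\Tc$, $\Gc(\disc{n})=\Gr_n(\C)^\times$ and $\Gc([n])=\Gr_n^\le(\C)^\times$. An object of $\Gc(\disc{n}\star[m])$ is a tuple of lattices together with a chain of enveloping lattices,
\[
    L_0,\dots,L_n\ \le\ N_0\le\cdots\le N_m .
\]

\begin{lemma}\label{lemma:envelope}
For every finite poset $I$, the restriction maps $a\colon\Gc(I\star[m])\to\Gc(I)$ induce an equivalence $|\Gc(I\star[\bullet])|\to\Gc(I)$. Moreover, $|pj|$, $|p|$ and $|j|$ are equivalences.
\end{lemma}

\begin{proof}
Each $a$ is a covering of groupoids, since an isomorphism of Tate objects transports lattices uniquely. Its homotopy fibers are therefore its fibers. Homotopy fibers over a fixed base commute with geometric realization. So the homotopy fiber of $|\Gc(I\star[\bullet])|\to\Gc(I)$ over $(V,X)$ is the nerve of the poset of upper bounds of $X(I)$ in $\Gr(V)$. This poset is non-empty and directed by Theorem \ref{thm:directed}, hence contractible.

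The case $I=\emptyset$ is the statement about $|pj|$. In the same way, the homotopy fiber of $|p|$ over $V$ is the simplicial set $[n]\mapsto\Gr(V)^{n+1}$, which is contractible because $\Gr(V)$ is non-empty. It follows that $|j|$ is an equivalence as well.
\end{proof}

Let $\delta\colon K([n])\to K_{S_n(\C)}$ be the simplicial map induced by the exact functors
\[
    X\mapsto\big(X(1)/X(0)\into\cdots\into X(n)/X(0)\big).
\]
We use the same letter for its composite with the restriction $K([n]\star[m])\to K([n])$. Restriction along $\disc{n}\to[n]$ gives a commutative diagram of bisimplicial spaces
\begin{equation}\label{main}
\vcenter{\xymatrix{
\Gr_n^\le(\C)^\times \ar[d]_{j} & \Gc([n]\star[m]) \ar[l]_-{a} \ar[r]^-{\tau} \ar[d] & K([n]\star[m]) \ar[d]^{r}_{\simeq} \ar[r]^-{\delta} & K_{S_n(\C)} \\
\Gr_n(\C)^\times & \Gc(\disc{n}\star[m]) \ar[l]_-{a} \ar[r]^-{\tau} & K(\disc{n}\star[m]). &
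}}
\end{equation}
The map $r$ is an equivalence by Corollary \ref{cor:order}. By Lemma \ref{lemma:envelope}, each map $a$ exhibits its target as the colimit over $m$ of its source. Since $K_{S_n(\C)}$ is constant in $m$, we can make the following definition.

\begin{definition}\label{def:theta}
Let $\theta\colon\Gr_\bullet(\C)^\times\to K_{S_\bullet(\C)}$ be the essentially unique simplicial map equipped with a bisimplicial homotopy $\theta a\simeq\delta r^{-1}\tau$.
\end{definition}

To define $\Lc$, choose a lattice $L_V$ in each $V\in\Tc$. Let $P_n$ be the groupoid of strings of isomorphisms $V_0\to\cdots\to V_n\to W$ in $\Tc$, whose morphisms are the isomorphisms of strings which are the identity on each $V_i$. Omitting and repeating the $V_i$ makes $P_\bullet$ a simplicial groupoid. There are strictly simplicial functors
\[
    N_\bullet\Tc\xleftarrow{\ e\ }P_\bullet\xrightarrow{\ \ell\ }\Gr_\bullet(\C)^\times,
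\]
where the sets $N_n\Tc$ are viewed as discrete groupoids. The functor $e$ forgets $W$. The functor $\ell$ sends a string to $W$ together with the images of $L_{V_0},\dots,L_{V_n}$. The groupoid of isomorphisms out of $V_n$ is contractible, so $e$ is a levelwise equivalence.

\begin{definition}
Put $\Lc:=\ell e^{-1}\colon N_\bullet\Tc\to\Gr_\bullet(\C)^\times$.
\end{definition}

\begin{rmk}\label{rmk:L}
Let $L=L_V$, and consider a string $V\xrightarrow{g_1}\cdots\xrightarrow{g_n}V$. Taking $W$ to be its first or its last term gives
\[
    \Lc(g_1,\dots,g_n)\cong\big(L,g_1^{-1}L,\dots,(g_n\cdots g_1)^{-1}L\big)\cong\big(g_n\cdots g_1L,\dots,g_nL,L\big).
\]
The formula in \cite[\S3.3]{BGW} is the first of these, with images written in place of preimages. Preimages are needed for compatibility with $d_0$: if $g_2$ fixes $L$ but not $g_1L$, then the pairs $(g_1L,g_2g_1L)$ and $(L,g_2L)$ are not isomorphic.
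\end{rmk}

\begin{example}\label{ex:formula}
Let $N$ contain $L_0,\dots,L_n$. Under the equivalence $K_{S_n(\C)}\simeq K_{\C}^{\times n}$ we have
\[
    \theta(V;L_0,\dots,L_n)\simeq\big([N/L_0]-[N/L_1],\ \dots,\ [N/L_{n-1}]-[N/L_n]\big).
\]
Indeed, the right hand side defines a map on $K(\disc{n}\star[0])$. Its composite with $r$ is $\delta$, by Additivity for $L_i/L_{i-1}\into N/L_{i-1}\onto N/L_i$, so it is $\delta r^{-1}$. In particular, $\theta\Lc$ sends $g$ to $[N/gL]-[N/L]$. A lattice containing $g_2g_1L$, $g_2L$ and $L$ gives a point of $K(\disc{2}\star[0])\simeq K_{S_2(\C)}$, and this $2$-simplex is the homotopy \eqref{htpy}.
\end{example}

\subsection{Comparison with the Index Map}\label{sub:compare}

\begin{proposition}\label{prop:extends}
The simplicial maps $\theta\circ j$ and $\eta\circ\ind$ from $\Gr^\le_\bullet(\C)^\times$ to $K_{S_\bullet(\C)}$ are homotopic.
\end{proposition}

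\begin{proof}
By \eqref{main} and the naturality of $\eta$, we have bisimplicial homotopies
\[
    \theta ja\simeq\delta r^{-1}r\tau\simeq\delta\tau=\eta\circ\ind\circ a
\]
on $\Gc([n]\star[m])$. After realization in $m$, the map $a$ is an equivalence and can be cancelled.
\end{proof}

\begin{lemma}\label{lemma:section}
The composite $|p|\circ|\Lc|$ is homotopic to the identity of $|N_\bullet\Tc|$.
\end{lemma}

\begin{proof}
We must show that $|p\ell|\simeq|e|$. A $k$-simplex of the nerve of $P_n$ is a simplex
\[
    \sigma=(V_0\to\cdots\to V_n\to W_0\to\cdots\to W_k)\in N_{n+1+k}\Tc.
\]
The map $e$ retains the $V_i$, and $p\ell$ retains the $W_i$. Represent points of $|P_\bullet|$ by triples $(\sigma,u,v)$, with $u\in\Delta^n$ and $v\in\Delta^k$ in barycentric coordinates. The formula
\[
    (\sigma,u,v)\mapsto\big(\sigma,((1-\lambda)u,\lambda v)\big)\in N_{n+1+k}\Tc\times\Delta^{n+1+k},\qquad 0\le\lambda\le1,
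\]
respects the simplicial operators in $n$ and in $k$. It defines a homotopy from $|e|$ to $|p\ell|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:extends} and \eqref{index} give $|\theta|\circ|j|\simeq|\ind|\simeq\Index\circ|p|\circ|j|$. Since $|j|$ is an equivalence, $|\theta|\simeq\Index\circ|p|$. By Lemma \ref{lemma:section},
\[
    |\theta\Lc|\simeq\Index\circ|p|\circ|\Lc|\simeq\Index .
\]
Now restrict to $B_\bullet\Aut(V)\subset N_\bullet\Tc$. We obtain a map of group-like reduced Segal spaces whose realization is homotopic to $\Index\colon B\Aut(V)\to BK_{\C}$. Both maps are pointed, the latter by the vertex $(V;L_V)$ of $\Gr_\bullet^\le(\C)^\times$. Freely homotopic pointed maps to a connected $H$-space are homotopic as pointed maps. By Theorem \ref{thm:segal}, the two $A_\infty$-maps $\Aut(V)\to K_{\C}$ are therefore equivalent.
\end{proof}

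\subsection{Comparison with the Pre-Index Map}\label{sub:original}
In \cite{BGW}, the map $\theta$ is defined through index spaces. We recall that definition, verify the equivalences on which it depends, and show that it gives the map of Definition \ref{def:theta}.

A \emph{based poset} of degree $n$ is a finite poset $I$ with a final element $t$ and distinct minimal elements $x_0,\dots,x_n$. A morphism is an order-preserving map which acts on the basepoints through a morphism of $\Delta$. Examples are $\disc{n}\star[m]$, and the poset $B[n]$ of non-empty intervals in $[n]$, based at the singletons. Let $I^\Delta$ be obtained from $I$ by identifying the basepoints, and let $\Kk(I)$ be the connective spectrum with underlying space $K(I)$. The \emph{index space} \cite[Definition 3.12]{BGW} is
\[
    \Idx(I):=\Omega^\infty\cofib\big(\Kk(I^\Delta)\to\Kk(I)\big).
\]

For $n=0$ this is contractible. For $n>0$, in the coordinates of Lemma \ref{lemma:K}, the map $\pi_*\Kk(I^\Delta)\to\pi_*\Kk(I)$ is the diagonal into the $n+1$ factors indexed by the basepoints, and the identity on the other factors. So the differences
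\begin{equation}\label{differences}
    [X(t)/X(x_{i-1})]-[X(t)/X(x_i)],\qquad 1\le i\le n,
\end{equation}
identify $\pi_*\Idx(I)$ with $(\pi_*K_{\C})^n$. By Additivity, they do not change when $t$ is replaced by another upper bound of the basepoints. Hence $\Idx$ inverts every morphism which is bijective on basepoints.

Put $R_n=\Omega^\infty\cofib(\Kk([0])\to\Kk([n]))$, where the map is the inclusion of constant diagrams. Then $\delta$ and restriction along $\max\colon B[n]\to[n]$ induce simplicial maps
\begin{equation}\label{normalization}
    K_{S_n(\C)}\longleftarrow R_n\longrightarrow\Idx(B[n]).
\end{equation}
Both are equivalences. Indeed, by Lemma \ref{lemma:K} and Additivity, the successive quotients identify $\pi_*R_n$ with $(\pi_*K_{\C})^n$, and they correspond to the successive quotients on the left and to \eqref{differences} on the right. In the natural zigzag
\[
    I\to I\star[0]\leftarrow\disc{n}\star[0]\to B[n]\star[0]\leftarrow B[n]
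\]
all arrows are inverted by $\Idx$, and for $I=B[n]$ they cancel. So \eqref{normalization} extends, uniquely up to homotopy, to an equivalence $\Idx(I)\simeq K_{S_n(\C)}$ which is natural in $I$. We obtain natural maps
\[
    \phi_I\colon K(I)\to\Idx(I)\simeq K_{S_n(\C)} .
\]

\begin{rmk}\label{rmk:d0}
In \cite[Corollary 3.16]{BGW}, the equivalence $K_{S_n(\C)}\simeq\Idx(B[n])$ is induced by the functor which sends $0=X_0\into\cdots\into X_n$ to the diagram $J\mapsto X_{\max J}$. In each degree this is \eqref{normalization}, because viewing a flag as an $[n]$-diagram is a section of $\delta$. That functor commutes with $d_0$ only modulo constant diagrams, and passing through $R_n$ makes the equivalence simplicial.
\end{rmk}

The composite $\phi_I\tau$ sends $(V,X)$ to the \emph{pre-index} of the diagram $X$. The map of \cite[Definitions 3.23 and 3.27]{BGW} is assembled from these composites: its value on $(V;L_0,\dots,L_n)$ is the compatible system of the pre-indices of all $X\colon I\to\Gr(V)$ with $X(x_i)=L_i$. It is thus a simplicial map $\theta'\colon\Gr_\bullet(\C)^\times\to K_{S_\bullet(\C)}$ with homotopies, natural in the based poset $I$,
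\begin{equation}\label{rule}
    \theta'\circ b_I\simeq\phi_I\circ\tau\colon\Gc(I)\to K_{S_n(\C)},
\end{equation}
where $b_I\colon\Gc(I)\to\Gr_n(\C)^\times$ is evaluation at the basepoints.

\begin{proposition}
Up to homotopy, $\theta$ is the unique simplicial map satisfying \eqref{rule}. In particular, it agrees with the map of \cite{BGW}.
\end{proposition}

\begin{proof}
The following diagram of posets commutes and is natural in $n$ and $m$:
\[
\xymatrix{
\disc{n}\star[m] \ar[r] \ar[dr] & B[n]\star[m] \ar[d]^{\max\star\id} & B[n] \ar[l] \ar[d]^{\max} \\
& {[n]\star[m]} & {[n].} \ar[l]
}
\]
The diagonal arrow induces $r$. By naturality of $\phi$ along the top row, $\phi_{\disc{n}\star[m]}\circ r$ is the composite
\[
    K([n]\star[m])\to K([n])\to K(B[n])\xrightarrow{\ \phi_{B[n]}\ }K_{S_n(\C)},
\]
which is $\delta$ by \eqref{normalization}. For the posets $\disc{n}\star[m]$, condition \eqref{rule} therefore reads $\theta'a\simeq\delta r^{-1}\tau$. This is the defining property of $\theta$. It follows that \eqref{rule} forces $\theta'\simeq\theta$, and that $\theta$ satisfies \eqref{rule} for these posets.

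For general $I$, restriction along $\disc{n}\star[m]\to I\star[m]$ shows that $\theta$ satisfies \eqref{rule} for $I\star[m]$, naturally in $I$ and $m$. By naturality along $I\to I\star[m]$, this is \eqref{rule} for $I$, composed with $a\colon\Gc(I\star[m])\to\Gc(I)$. We realize in $m$ and cancel $a$ by Lemma \ref{lemma:envelope}.
\end{proof}

\begin{thebibliography}{BGW18b}

\bibitem[BGW16]{BGW:Tate}
O.~Braunling, M.~Groechenig and J.~Wolfson, \emph{Tate objects in exact categories}, with an appendix by J.~\v{S}\v{t}ov\'{\i}\v{c}ek and J.~Trlifaj, Mosc. Math. J. \textbf{16} (2016), 433--504.

\bibitem[BGW18a]{BGW:index}
O.~Braunling, M.~Groechenig and J.~Wolfson, \emph{The index map in algebraic $K$-theory}, Selecta Math. (N.S.) \textbf{24} (2018), 1039--1091; arXiv:1410.1466.

\bibitem[BGW18b]{BGW}
O.~Braunling, M.~Groechenig and J.~Wolfson, \emph{The $A_\infty$-structure of the index map}, Ann. K-Theory \textbf{3} (2018), 581--614. Numbering refers to arXiv:1806.08766.

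\bibitem[B\"uh10]{Buehler}
T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[Hel19]{Heleodoro}
A.~Heleodoro, \emph{Determinant map for the prestack of Tate objects}, arXiv:1907.00384.

\bibitem[Ill72]{Illusie}
L.~Illusie, \emph{Complexe cotangent et d\'eformations II}, Lecture Notes in Math. 283, Springer, 1972.

\bibitem[Kap01]{Kapranov}
M.~Kapranov, \emph{Semiinfinite symmetric powers}, arXiv:math/0107089.

\bibitem[Lur09]{Lurie}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[May72]{May}
J.~P.~May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[Mit68]{Mitchell}
B.~Mitchell, \emph{On the dimension of objects and categories II. Finite ordered sets}, J. Algebra \textbf{9} (1968), 341--368.

\bibitem[Sai14]{Saito}
S.~Saito, \emph{Higher Tate central extensions via $K$-theory and infinity-topos theory}, arXiv:1405.0923.

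\bibitem[Seg74]{Segal}
G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem[Wal85]{Waldhausen}
F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Algebraic and geometric topology (New Brunswick, 1983), Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}
\end{document}
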